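\documentclass{article}
\usepackage{amsmath,amssymb,theorem,a4}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{corol}[defi]{Corollary}
\newtheorem{examp}[defi]{Example}
\newenvironment{prf}{\noindent\textbf{Proof:}\;}{\hfill$\square$\par\medskip}

\newcommand{\PC}{\mathcal{PC}}
\newcommand{\UC}{\mathcal{UC}}
\newcommand{\WC}{\mathcal{WC}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ol}{\overline}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\pa}[2]{\langle #1\to #2\rangle}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\whd}{whd}
\DeclareMathOperator{\rk}{r}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\lit}{lit}
\DeclareMathOperator{\St}{S}

\begin{document}

\title{Separating all levels of the hierarchies for\\ CNF Knowledge Compilation}
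\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hierarchies $\PC_k\sse\UC_k\sse\WC_k$ of clause-sets offer shorter representations of boolean functions in exchange for more expensive inference. Gwynne and Kullmann showed that translating from $\UC_{k+1}$ into $\WC_k$ can require $2^{\Omega(n^{1/(k+1)})}$ clauses, where $n$ is the number of variables. They conjectured that among all these classes a polysize translation exists only where there is an inclusion (their Main Conjecture, weak form).

We prove this conjecture, with optimal growth: whenever $\C'\not\sse\C$, there are clause-sets of linear size in $\C'$ such that every equivalent clause-set in $\C$ has $2^{\Omega(n)}$ clauses. The separations also withstand auxiliary variables. If $m\ge1$ of them are allowed, we obtain the lower bound $2^{\Omega(n/(m\log n))}$, which is superpolynomial for $m=o(n/\log^2n)$. The strong form of the conjecture, with no limit on auxiliary variables, remains open. We show that Horn clause-sets cannot be used to prove it, since all of them have polysize representations in $\PC_1$.
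\end{abstract}

\tableofcontents

\section{Introduction}

In Knowledge Compilation a boolean function is translated once into a form from which many queries can then be answered quickly (see \cite{DM}). If that form is a clause-set $F$, then the basic query is whether an instance $\vp*F$, for a partial assignment $\vp$, is satisfiable. Unit-clause propagation answers all such queries for the class $\UC$ of del Val \cite{dV}. For the subclass $\PC$ of \cite{BM} it also finds all forced literals. Stronger inference should allow shorter clause-sets, and this article determines when it does.

\subsection{Three hierarchies and their known separations}

Gwynne and Kullmann \cite{SLUR,GK} extended these two classes to three hierarchies. In $\UC_k$ unsatisfiable instances are recognised by unit-clause propagation of level $k$. In $\PC_k$ this reduction also sets all forced literals. In $\WC_k$ unsatisfiable instances have resolution refutations in which every step has a parent of length at most $k$. We have
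\begin{equation}\label{eq:incl}
\PC_k\sse\UC_k\sse\PC_{k+1},\quad \UC_k\sse\WC_k\sse\WC_{k+1},\quad \UC_0=\WC_0,\quad \UC_1=\WC_1 .
\end{equation}
Write $\C\nrightarrow\C'$ if there are polytime-computable $F_n\in\C'$ with $n$ variables which have no equivalent clause-sets of polynomial size in $\C$. The weak form of the Main Conjecture of \cite[Conjecture 1.2]{GK} says that for any two of the above classes $\C\nrightarrow\C'$ holds iff $\C'\not\sse\C$. The strong form \cite[Conjecture 9.11]{GK} says the same when the clause-sets in $\C$ may use auxiliary variables.

We know of the following earlier results.
\begin{enumerate}
\item The main theorem of \cite[Theorem 6.14]{GK} is $\WC_k\nrightarrow\UC_{k+1}$. Its examples have $n=\Theta(h^{k+1})$ variables and need $\Omega(2^h/\sqrt h)$ clauses, which gives the bound $2^{\Omega(n^{1/(k+1)})}$.
\item $\PC_1\nrightarrow\UC_1$ is shown in \cite[Theorem 8.1]{GK}, building on \cite{BBC}.
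\item Ku\v{c}era and Savick\'y \cite{KS} obtained bounds $2^{\Omega(n)}$ at the first level, for translating Horn clause-sets into $\PC_1$ and q-Horn clause-sets into $\UC_1$. Their examples witness $\PC_1\nrightarrow\UC_1$ and $\UC_1\nrightarrow\UC_2$.
\end{enumerate}
None of these lower bounds is stated for auxiliary variables. The general bounds which do allow them come from monotone circuits \cite{BKNW,XOR}, and cannot tell the levels $k\ge1$ apart.

\subsection{The complete map}

A \emph{$\C$-representation} of $F$ (Definition \ref{def:rep}) may have auxiliary variables, and needs the defining property of $\C$ only for partial assignments to the variables of $F$. In particular every clause-set in $\C$ equivalent to $F$ is a $\C$-representation. Logarithms are binary.

\begin{thm}\label{thm:main}
Let $\C,\C'\in\set{\PC_k,\UC_k,\WC_k:k\ge0}$ with $\C'\not\sse\C$. There is $\gamma>0$ such that for all $n\ge2$ and $0\le m\le n$ one can compute in time $n^{O(1)}$ a clause-set $F_{n,m}\in\C'$, with $n$ variables and at most $3n$ literal occurrences, such that every $\C$-representation of $F_{n,m}$ with at most $m$ auxiliary variables has at least
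\[
2^{\,\gamma n/(1+m\log n)\,-\,5}
\]
clauses.
\end{thm}

The case $m=0$ gives:

\begin{corol}\label{cor:weak}
The weak form of the Main Conjecture holds, and every separation in it is achieved with a lower bound $2^{\Omega(n)}$.
\end{corol}

So the main theorem of \cite{GK} is strengthened in three ways. The short clause-sets lie in $\PC_{k+1}$ instead of $\UC_{k+1}$. The exponent grows from $n^{1/(k+1)}$ to $n$. And auxiliary variables are tolerated: for instance $m=\lfloor n^{1-\ve}\rfloor$ still gives $2^{\Omega(n^\ve/\log n)}$. The exponent for $m=0$ is optimal up to the constant $\gamma$, because the at most $3^n$ prime implicates of a function form a clause-set in $\UC_0$. (For $\C=\PC_0$ our examples have no representation at all.)

\subsection{Preserving hardness under equivalence}

The hardness of a clause-set $G$ is normally not a property of its boolean function, since added implicates can provide shortcuts. We therefore \emph{stretch} $G$: every literal occurrence is replaced by a chain of $b$ implications, each of which can be switched on in two ways. A shortcut across a whole chain has to name a switch at each of the $b$ positions, and so it serves only one of $2^b$ switch settings. Hence a small equivalent clause-set has a setting without any shortcut, and under that setting it is as hard as $G$. All separations now come from three families of clause-sets $G$, whose size does not depend on $b$. Against auxiliary variables we use many disjoint copies, and show that one of them receives no help.

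Several ingredients have predecessors. Switch variables are the ``doping'' of \cite{GK}. Two alternative switches at each position of a long cycle occur in the q-Horn example of \cite{KS}. Adding one literal to all clauses, to turn a refutation into a forced literal, is used for $\PC_1$ in \cite{KS}. The counting argument for many copies adapts the Satisfiability Coding Lemma of Paturi, Pudl\'ak and Zane \cite{PPZ}, which was applied in \cite{EKMS} to encodings of parity with few auxiliary variables.

\subsection{Overview on results}

Section \ref{sec:prelim} fixes the notions and the known facts we use. Section \ref{sec:stretch} contains the construction and the upper bounds, Section \ref{sec:small} the lower-bound method, and Section \ref{sec:sep} the proof of Theorem \ref{thm:main}. The theorems on the way and beyond are:
\begin{enumerate}
\item Theorem \ref{thm:upper} places the stretched clause-sets in the three hierarchies.
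\item Theorem \ref{thm:one} finds a switch setting without shortcuts in every small equivalent clause-set.
\item Theorem \ref{thm:many} does the same in the presence of auxiliary variables.
\item Theorem \ref{thm:horn} gives polysize representations in $\PC_1$ for all Horn clause-sets.
\end{enumerate}
Open problems are collected in Section \ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Clause-sets}

Our notation is that of \cite{GK}. A clause is a finite set of literals without a complementary pair $x,\ol x$, and $\bot$ is the empty clause. A clause-set $F$ is a finite set of clauses. It has the variables $\var(F)$, and $\lit(F)$ consists of both literals of each of them. Its numbers of variables, clauses and literal occurrences are $n(F)$, $c(F)$ and $\ell(F)$.

For a partial assignment $\vp$, the \emph{instance} $\vp*F$ is obtained by deleting satisfied clauses and falsified literals. A literal $x$ is \emph{forced} for $F$ if $\pa x0*F$ is unsatisfiable. The resolvent of two clauses $D,E$ with exactly one clash is $D\diamond E$. Resolution proofs are trees.

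\subsection{Hardness measures}

The Horton--Strahler number of a leaf is $0$. For a tree whose two subtrees have the numbers $i,j$, it is $\max(i,j)$ if $i\ne j$, and $i+1$ otherwise. A \emph{$k$-resolution} proof is one where each step has a parent of length at most $k$. For unsatisfiable $F$, the \emph{hardness} $\hd(F)$ is the least Horton--Strahler number of a refutation, and the \emph{w-hardness} $\whd(F)$ is the least $k$ such that $F$ has a $k$-resolution refutation.

Let $\rk_0(F):=\set\bot$ if $\bot\in F$, and $\rk_0(F):=F$ otherwise. For $k\ge1$, the clause-set $\rk_k(F)$ is obtained by replacing $F$ with $\pa x1*F$ as long as some $x\in\lit(F)$ has $\rk_{k-1}(\pa x0*F)=\set\bot$. The result does not depend on the choices made.

\begin{defi}
$F\in\UC_k$ resp.\ $F\in\WC_k$ if every unsatisfiable instance of $F$ has hardness resp.\ w-hardness at most $k$. And $F\in\PC_k$ if for every $\vp$ the clause-set $K:=\rk_k(\vp*F)$ has no forced literal in $\lit(K)$.
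\end{defi}

Besides (\ref{eq:incl}) we use the following facts about unsatisfiable $F$, from \cite{Ku99,Ku04} (see also \cite[Section 3]{GK} and \cite[Section 2]{BK}).
\begin{enumerate}
\item[(H1)] $\hd(F)\le k$ iff $\rk_k(F)=\set\bot$. In particular, if $\bot\notin F$, then some $x\in\lit(F)$ has $\hd(\pa x0*F)<\hd(F)$.
\item[(H2)] $\whd(F)\le\hd(F)$, and neither measure is increased by applying a partial assignment.
\item[(H3)] $F$ has a refutation with at most $(n(F)+1)^{\hd(F)}$ leaves and Horton--Strahler number $\hd(F)$.
\end{enumerate}
For the last fact, note that a regular refutation of Horton--Strahler number $k$ has at most $(n(F)+1)^k$ leaves, and regularisation does not increase this number $k$.

By (H1) we have for $k\ge1$:
\begin{enumerate}
\item[(P)] $F\in\PC_k$ iff for every instance $K$ of $F$ with a forced literal in $\lit(K)$ there is $x\in\lit(K)$ such that $\pa x0*K$ is unsatisfiable of hardness at most $k-1$.
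\end{enumerate}
The classes $\UC_k$, $\WC_k$ ($k\ge0$) and $\PC_k$ ($k\ge1$) contain $\set{\set v}$ for each variable $v$. They are closed under variable-disjoint unions: an unsatisfiable union has an unsatisfiable part, and a forced literal of a satisfiable union is forced for its own part.

\begin{lem}\label{lem:core}
Let $K$ be unsatisfiable with $n(K)\le N$. If $\hd(K)\le k$, then some unsatisfiable $K_0\sse K$ has $\hd(K_0)\le k$ and $c(K_0)\le(N+1)^k$. If $\whd(K)\le k$, then some unsatisfiable $K_0\sse K$ has $\whd(K_0)\le k$ and $c(K_0)\le(2N+1)^k$.
\end{lem}
\begin{prf}
The first claim follows from (H3). For the second, call a clause short if its length is at most $k$. At most $(2N+1)^k$ short clauses are derivable by $k$-resolution. List them in the order of the size of their smallest derivations.

In a smallest derivation of such a clause $E$, walk from the root to a long parent for as long as there is one. The parents not taken are short, and the walk ends at an axiom or at a clause with two short parents. So $E$ has a $k$-resolution derivation from earlier clauses of the list and at most one clause of $K$. Collect these clauses of $K$ in $K_0$, and note that $\bot$ is in the list.
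\end{prf}

\subsection{Representations}

\begin{defi}\label{def:rep}
A clause-set $F'$ is a \textbf{representation} of $F$ if a total assignment to $\var(F)$ satisfies $F$ precisely when it extends to a satisfying assignment of $F'$. The variables in $\var(F')\setminus\var(F)$ are \textbf{auxiliary}. A representation is a \textbf{$\C$-representation} if the following holds for all $\vp$ with $\var(\vp)\sse\var(F)$.
\begin{itemize}
\item For $\C=\UC_k$ resp.\ $\WC_k$: if $\vp*F'$ is unsatisfiable, then its hardness resp.\ w-hardness is at most $k$.
\item For $\C=\PC_k$: if $\vp*F'$ is unsatisfiable, then $\rk_k(\vp*F')=\set\bot$, and otherwise no literal in $\lit(F)$ is forced for $\rk_k(\vp*F')$.
\end{itemize}
\end{defi}
Remarks:
\begin{enumerate}
\item This is the ``relative condition'' of \cite{GK}. It follows from the ``absolute condition'' $F'\in\C$, so our lower bounds hold under both.
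\item By (H1) and (H2), every $\PC_k$-representation is a $\UC_k$-representation, and every $\UC_k$-representation is a $\WC_k$-representation.
\end{enumerate}

\section{Stretching clause-sets}\label{sec:stretch}

We define the construction and the three families to which it is applied, and then bound the hardness of the results.

\subsection{The construction}

\begin{defi}\label{def:stretch}
Consider a clause-set $G$ and $b\ge1$. An \textbf{occurrence} is a pair $o=(C,x)$ with $x\in C\in G$. For each occurrence take new variables $y_o^r$, $u_o^{r,0}$, $u_o^{r,1}$ for $1\le r\le b$, and let $y_o^0:=x$. The \textbf{stretched clause-set} $\St_b(G)$ consists of
\begin{itemize}
\item the \textbf{top clauses} $\set{y^b_{(C,x)}:x\in C}$ for $C\in G$;
\item the \textbf{chain clauses} $\set{\ol{y_o^r},\,y_o^{r-1},\,u_o^{r,\ve}}$ for all $o$, $1\le r\le b$ and $\ve\in\set{0,1}$.
\end{itemize}
The variables of $G$ are the \textbf{base variables}. Together with the $y_o^r$ they are the \textbf{core variables}. The $u_o^{r,\ve}$, for all $o$ and $\ve$, are the \textbf{switches of layer $r$}. The new variables with index $o$ form \textbf{chain $o$}.
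\end{defi}
Remarks:
\begin{enumerate}
\item $n(\St_b(G))=n(G)+3b\,\ell(G)$ and $\ell(\St_b(G))=(6b+1)\,\ell(G)\le3\,n(\St_b(G))$.
\item Setting all new variables to true satisfies $\St_b(G)$, provided $\bot\notin G$.
\end{enumerate}

\subsection{Three families}

For $k\ge1$ let $A_k$ consist of all $2^k$ clauses of length $k$ over $k$ variables. It is unsatisfiable, and $(k-1)$-resolution cannot make a single step, so
\begin{equation}\label{eq:A}
\hd(A_k)\ge\whd(A_k)\ge k .
\end{equation}
For a new variable $z$ let $Z_k:=\set{C\cup\set z:C\in A_k}$. Its only forced literal is $z$.

The third family $T_h$, $h\ge0$, is built on the tree of binary words of length at most $h$. There is a variable $g_w$ for each non-empty word $w$. Let $w^-$ be the parent of $w$. Each word $w$ contributes one clause:
\[
\set{\ol{g_{w0}},\ol{g_{w1}},g_{w^-}}\ \text{ if }|w|<h,\qquad \set{g_w,g_{w^-}}\ \text{ if }|w|=h .
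\]
Here literals indexed by the empty word, or by its non-existent parent, are left out. So $T_0=\set\bot$, while for $h\ge2$ all clauses have length at least $2$.

\begin{examp}
$T_2$ consists of $\set{\ol{g_0},\ol{g_1}}$, $\set{\ol{g_{00}},\ol{g_{01}}}$, $\set{\ol{g_{10}},\ol{g_{11}}}$ and the four leaf clauses $\set{g_{00},g_0}$, $\set{g_{01},g_0}$, $\set{g_{10},g_1}$, $\set{g_{11},g_1}$.
\end{examp}

Call a clause-set $T$ \emph{$2$-reducible} if $T=\set\bot$, or if some variable occurs in exactly two clauses $D,E\in T$, these are resolvable on it, $|D|\le2$, and $(T\setminus\set{D,E})\cup\set{D\diamond E}$ is $2$-reducible.

\begin{lem}\label{lem:T}
$T_h$ is $2$-reducible, and hence unsatisfiable. We have $\hd(T_h)\ge h$.
\end{lem}
\begin{prf}
Let $h\ge1$. For $|w|=h-1$, eliminate first $g_{w0}$ and then $g_{w1}$, using their leaf clauses. This replaces the clauses of $w,w0,w1$ by $\set{g_w,g_{w^-}}$. Doing so for all such $w$ yields $T_{h-1}$, and the first claim follows by induction.

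For the second claim, by (H1) and (H2) it suffices to extend every assignment $\pa{g_v}\ve$ to some $\psi$ such that $\psi*T_h$ is a copy of $T_{h-1}$.

First assume $|v|\ge2$ or $\ve=1$. Let $a$ be the first letter of $v$, and $a':=1-a$. Assign the subtree with root $a$ as follows: the non-empty proper prefixes of $v$ are true, $v$ gets the value $\ve$, and every other node gets the opposite of the value of its parent. Then $a$ is true, every false node has a true parent, and every true inner node has a false child.

This satisfies the clause of each node $w$ of the subtree. Indeed, either its parent is true, or $w$ is true and is a leaf or has a false child. Now also set $g_{a'}$ to false. The clause of the root is then satisfied, and the clauses of the subtree with root $a'$ become a copy of $T_{h-1}$.

If $|v|=1$ and $\ve=0$, use the assignment just constructed for $\pa{g_{1-v}}1$. It sets $g_v$ to false.
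\end{prf}

\begin{lem}\label{lem:red}
Let $T$ be $2$-reducible, and let $K$ be unsatisfiable with every clause contained in some clause of $T$. Then $\whd(K)\le2$.
\end{lem}
\begin{prf}
If $T=\set\bot$, then $K=\set\bot$. Otherwise let $v,D,E$ be the variable and the clauses of the first reduction step. Replace the clauses of $K$ with variable $v$ by all their resolvents on $v$. This preserves unsatisfiability. Each resolvent has a parent contained in $D$, and is itself contained in $D\diamond E$. Subclauses of $D$ or $E$ without $v$ are also contained in $D\diamond E$. Now apply induction.
\end{prf}

In particular $T_{k+1}\in\WC_2\setminus\UC_k$, which proves \cite[Conjecture 3.11]{GK}.

\subsection{Hardness of stretched clause-sets}

\begin{lem}\label{lem:pc}
For $k\ge1$, every instance of $\St_b(G)$ with at most $k$ base variables is in $\PC_k$.
\end{lem}
\begin{prf}
We use induction on $k$ and criterion (P). Let $K$ be an instance with at most $k$ base variables and with a forced literal in $\lit(K)$. If $K$ has a clause of length at most $1$, then the literal required by (P) exists trivially. So assume that all clauses of $K$ have length at least $2$.

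Consider total assignments to $\var(K)$. Say that chain $o=(C,x)$ is \emph{up} if all its variables are true, and \emph{down} if its switches are true and its other variables are false. Each remaining chain clause has kept two of its three literals. So the chain clauses of $o$ are satisfied if $o$ is down. They are also satisfied if $o$ is up and $x$ is not false (which includes the case $\var(x)\notin\var(K)$). Each remaining top clause contains variables of two different chains.

\emph{Claim 1: if $K$ has at most one base variable, then every assignment to its base variables extends to a satisfying assignment.} Put the chains with a false base literal down, and all others up. For each $C\in G$ at most one chain is down, so the top clauses are satisfied too.

\emph{Claim 2: if $K$ is satisfiable and no base literal is forced, then no literal is forced.} Consider a chain $o=(C,x)$.
\begin{itemize}
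\item In some satisfying assignment $x$ is not false. It stays satisfying when $o$ is put up. So all variables of $o$ can be true.
\item If the top clause of $C$ remains in $K$, it contains a variable of a chain $o'\ne o$. Take a satisfying assignment with $o'$ up, and put $o$ down. If the top clause does not remain, put $o$ down in any satisfying assignment. So all $y_o^r$, $r\ge1$, can be false.
\item A switch occurs in just one clause, and that clause also contains a core literal. By what we have shown, some satisfying assignment makes this literal true, and then the switch can be set to false.
\end{itemize}

By the two claims, $K$ has at least two base variables and a forced base literal $x\in\lit(K)$. So $k\ge2$, and by induction the unsatisfiable instance $\pa x0*K$ lies in $\PC_{k-1}\sse\UC_{k-1}$.
\end{prf}

\begin{thm}\label{thm:upper}
For all $b,k,h\ge1$ we have
\[
\St_b(A_k)\in\PC_k,\qquad\St_b(Z_k)\in\UC_k,\qquad\St_b(T_h)\in\WC_2 .
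\]
\end{thm}
\begin{prf}
The first claim is a case of Lemma \ref{lem:pc}.

Let $K$ be an unsatisfiable instance of $\St_b(Z_k)$. As $z$ occurs only positively, $\pa z1*K$ is an unsatisfiable subset of $K$. It has at most $k$ base variables, so its hardness is at most $k$ by Lemma \ref{lem:pc}.

Finally let $T$ be obtained from $\St_b(T_h)$ by deleting all switch literals from the clauses. Eliminating $y_o^b,\dots,y_o^1$ in this order, for each $o$, reduces $T$ to $T_h$. So $T$ is $2$-reducible. In an unsatisfiable instance of $\St_b(T_h)$, set the remaining switches to true. This leaves an unsatisfiable subset consisting of subclauses of clauses of $T$, and Lemma \ref{lem:red} applies.
\end{prf}

\section{The structure of small representations}\label{sec:small}

We show that a small representation of a stretched clause-set has an instance which offers nothing beyond $G$. The next subsection makes this precise.

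\subsection{Weak clauses}

The \emph{projection} $\sigma$ maps core literals to base literals. It fixes the base literals, maps $y^r_{(C,x)}$ to $x$, and commutes with complementation.

\begin{defi}
Let $H$ be a clause-set over base variables. A clause $D$ over core variables is \textbf{$H$-weak} if $\sigma(D)$ contains a complementary pair or includes a clause of $H$. A clause-set is $H$-weak if all its clauses are.
\end{defi}

\begin{lem}\label{lem:weak}
If $K$ is $H$-weak and unsatisfiable, then $H$ is unsatisfiable, with $\hd(H)\le\hd(K)$ and $\whd(H)\le\whd(K)$.
\end{lem}
\begin{prf}
Take a refutation of $K$. For each of its clauses $E$ such that $\sigma(E)$ has no complementary pair, we derive some $E'\sse\sigma(E)$ from $H$. For axioms this is possible by assumption.

Let $E=E_1\diamond E_2$ with resolution literal $x\in E_1$. If $\sigma(x)\in\sigma(E)$, then $\sigma(E_1)\sse\sigma(E)$, and we take $E':=E_1'$. The case $\sigma(\ol x)\in\sigma(E)$ is symmetric. Otherwise both $E_1'$ and $E_2'$ are defined. If one of them lacks the variable of $\sigma(x)$ we take that one, and else we take $E_1'\diamond E_2'$.

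The new tree arises from the old one by cutting off subtrees and contracting, and $|E'|\le|E|$ throughout. So neither measure increases.
\end{prf}

A \emph{key} is an assignment $\kappa$ to the switches which for each layer $r$ chooses some $\ve$, and sets all $u_o^{r,\ve}$ to $0$ and all $u_o^{r,1-\ve}$ to $1$. There are $2^b$ keys. Each of them turns all chains into chains of implications, and so
\begin{equation}\label{eq:key}
\kappa*\St_b(G)\models G .
\end{equation}
A clause \emph{touches} a layer if it contains a switch of that layer, with either sign. A uniformly random key fails to satisfy a clause touching $q$ layers with probability at most $2^{-q}$.

We also need a supply of satisfying assignments. A \emph{pattern} $(\alpha,\beta)$ consists of a total assignment $\alpha$ to $\var(G)$ and a map $\beta$ from the occurrences to $\set{0,1}$, such that each $C\in G$ has some $x\in C$ with $\beta(C,x)=1$. A \emph{state} $s=(\alpha,\beta,i)$ is a pattern together with a layer $i$. For a key $\kappa$ define the total assignment $\theta_{\kappa,s}$ as follows.
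\begin{itemize}
\item The base variables are set by $\alpha$.
\item For $o=(C,x)$, the variable $y_o^r$ gets the value $\alpha(x)$ if $r<i$, and $\beta(o)$ if $r\ge i$.
\item The switches of layer $i$ are true, and the other switches are set by $\kappa$.
\end{itemize}
The chains change their value only at layer $i$, where they are switched off. So $\theta_{\kappa,s}$ satisfies $\St_b(G)$.

\begin{lem}\label{lem:local}
Let $D$ be a clause over $\var(\St_b(G))$ which is not satisfied by the key $\kappa$, and whose set $D_0$ of core literals is not $G$-weak. Then there is a pattern $(\alpha,\beta)$ such that $\theta_{\kappa,(\alpha,\beta,i)}$ falsifies $D$ for every layer $i$ not touched by $D$.
\end{lem}
\begin{prf}
Choose $\alpha$ falsifying the clause $\sigma(D_0)$. Let $\beta(C,x):=\alpha(x)$ if the variable of $x$ occurs in $\sigma(D_0)$, and $\beta(C,x):=1$ otherwise.

Every $C\in G$ contains some $x\notin\sigma(D_0)$. Either $\ol x\in\sigma(D_0)$, and then $\alpha(x)=1$, or the variable of $x$ does not occur in $\sigma(D_0)$. In both cases $\beta(C,x)=1$, so $(\alpha,\beta)$ is a pattern.

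Whatever $i$ is, each literal $x\in D_0$ gets the value $\alpha(\sigma(x))=0$. If $D$ does not touch layer $i$, then its switch literals get their values from $\kappa$, and are false too.
\end{prf}

\subsection{One copy}

\begin{thm}\label{thm:one}
Let $F'$ be a representation of $\St_b(G)$ with $c(F')<2^b$, and let $F''\sse F'$ consist of the clauses without auxiliary variables. Then $\kappa*F''$ is $G$-weak for some key $\kappa$.
\end{thm}
\begin{prf}
By the union bound, some key $\kappa$ satisfies all clauses of $F'$ which touch all $b$ layers. So each $D\in F''$ not satisfied by $\kappa$ misses a layer. If its core part were not $G$-weak, then by Lemma \ref{lem:local} a satisfying assignment of $\St_b(G)$ would falsify $D$. This assignment could not be extended to satisfy $F'$.
\end{prf}

\subsection{Many copies}

Now let $F$ be a variable-disjoint union of copies of $\St_b(G)$, and let $F'$ represent $F$. For a key $\kappa$ of copy $j$, a \emph{$(j,\kappa)$-isolation} is a partial assignment which extends $\kappa$, and assigns exactly those variables of $F$ and $F'$ which are not core variables of copy $j$.

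A refutation of bounded hardness uses few clauses, however large $F'$ is. So it will be enough to make a prescribed small part of $F'$ weak.

\begin{thm}\label{thm:many}
Let $G$ be non-empty, with all clauses of length at least $2$, and let $p$ be its number of patterns. For integers $b\ge2$, $M\ge1$ and $m\ge0$ let
\[
d:=p\,\lceil\log(16M)\rceil,\qquad t:=4pd\,(m+1).
\]
Let $F$ consist of $t$ disjoint copies of $\St_b(G)$. Let $F'$ be a representation of $F$ with at most $m$ auxiliary variables and $c(F')\le2^{b/2-4}$. Suppose that for each copy $j$ and each of its keys $\kappa$ a subset $F'_{j,\kappa}\sse F'$ with at most $M$ clauses is given. Then there are $j$, $\kappa$ and a $(j,\kappa)$-isolation $\vp$ such that $\vp*F'_{j,\kappa}$ is $G$-weak.
\end{thm}
\begin{prf}
Let $\Omega$ be the set of the $pb$ states. For each copy $j$ choose a key $\kappa_j$ and a state $s_j$, all uniformly and independently. Let $\theta$ be the union of the assignments $\theta_{\kappa_j,s_j}$. It satisfies $F$.

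Every literal of $F$ is true under $\theta$ with probability at least $1/p$. Indeed, for a fixed layer $i$, each core variable takes each value for some pattern; here we use that the clauses of $G$ have length at least $2$. A switch takes each value with probability at least $1/4$, and $p\ge4$.

A clause \emph{meets} a copy if it contains one of its variables. We exclude two kinds of copies.

\emph{Spoilt copies.} Call copy $j$ \emph{spoilt} if one of the following holds.
\begin{enumerate}
\item[(a)] Some clause of $F'$ touches more than $b/2$ layers of copy $j$ and is not satisfied by $\kappa_j$.
\item[(b)] Some clause of $F'_{j,\kappa_j}$ meets at least $d$ other copies, and none of its literals in other copies is true under $\theta$.
\end{enumerate}
Event (a) has probability at most $c(F')\,2^{-b/2}\le1/16$. Once $\kappa_j$ is fixed, so is $F'_{j,\kappa_j}$, and the other copies are independent of it and of each other. So (b) has probability at most $M(1-1/p)^d\le1/16$. By Markov's inequality, the probability that at least $t/2$ copies are spoilt is at most $1/4$.

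\emph{Critical copies.} Let $\delta:=1/(2p)$, and let $\eta$ be a total assignment to the auxiliary variables. Call copy $j$ \emph{critical for $\eta$} if there is a clause $D\in F'$, called a witness, such that
\begin{itemize}
\item $D$ meets fewer than $d$ other copies;
\item all literals of $D$ outside copy $j$ are false under $\theta\cup\eta$;
\item for at least $\delta|\Omega|$ states $s$, all literals of $D$ in copy $j$ are false under $\theta_{\kappa_j,s}$.
\end{itemize}
Fix the keys and $\eta$. Let $B\sse\Omega^t$ be the set of those $(s_1,\dots,s_t)$ for which $\theta\cup\eta$ satisfies $F'$ and at least $t/2$ copies are critical for $\eta$. We claim
\begin{equation}\label{eq:coding}
|B|\le\exp(-m-1)\,|\Omega|^t .
\end{equation}

To see this, run through the copies in uniformly random order. For each copy, choose uniformly one of those states which, together with $\eta$ and the earlier choices, falsify no clause of $F'$. Stop if there is none.

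Consider an element of $B$, and fix a witness for each of its critical copies. For a given order, let $q$ be the number of critical copies which come after all other copies met by their witness. If the choices so far agree with our element, then its next state is available. Moreover, at each of these $q$ copies at most $(1-\delta)|\Omega|$ states are available. So for this order the element is produced with probability at least $|\Omega|^{-t}(1-\delta)^{-q}$.

Each critical copy is counted in $q$ with probability at least $1/d$, so the expectation of $q$ is at least $t/(2d)$. By convexity, the overall probability of producing the element is at least
\[
|\Omega|^{-t}(1-\delta)^{-t/(2d)}\ \ge\ |\Omega|^{-t}\exp\Bigl(\frac t{4pd}\Bigr)\ =\ |\Omega|^{-t}\exp(m+1).
\]
These probabilities sum to at most $1$, which proves (\ref{eq:coding}).

\emph{Choosing the copy.} There are at most $2^m$ assignments $\eta$, and $1/4+2^m\exp(-m-1)<1$. Hence we can fix keys and states such that fewer than $t/2$ copies are spoilt, and such that for every $\eta$ with $\theta\cup\eta$ satisfying $F'$ fewer than $t/2$ copies are critical. Such an $\eta$ exists, because $F'$ represents $F$. Fix one, and take a copy $j$ which is neither spoilt nor critical for $\eta$.

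Let $\vp$ consist of $\kappa_j$, of $\eta$, and of $\theta$ on the other copies. Consider $D\in F'_{j,\kappa_j}$ not satisfied by $\vp$. Since $j$ is not spoilt, $D$ meets fewer than $d$ other copies, and touches at most $b/2$ layers of copy $j$. Suppose that its core part in copy $j$ is not $G$-weak. Then Lemma \ref{lem:local} yields at least $b/2=\delta|\Omega|$ states which falsify all literals of $D$ in copy $j$. So $j$ is critical, a contradiction.
\end{prf}

\section{Separating the classes}\label{sec:sep}

It remains to choose the subsets $F'_{j,\kappa}$, and to reduce all pairs of classes to the three families.

\subsection{Clauses which cannot all be weak}

\begin{lem}\label{lem:witness}
Let $(\C,G)$ be one of
\[
(\WC_k,A_{k+1})\ \ (k\ge0),\qquad(\UC_k,T_{k+1})\ \ (k\ge1),\qquad(\PC_k,Z_k)\ \ (k\ge1).
\]
Let $F$ be a disjoint union of copies of $\St_b(G)$, and let $F'$ be a $\C$-representation of $F$ with $n(F')\le N$. Then for each copy $j$ and each of its keys $\kappa$ there is $F'_{j,\kappa}\sse F'$, with at most $(2N+1)^k$ clauses, such that $\vp*F'_{j,\kappa}$ is not $G$-weak for any $(j,\kappa)$-isolation $\vp$.
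\end{lem}
\begin{prf}
In the first two cases $\kappa*F'$ is unsatisfiable by (\ref{eq:key}). So its w-hardness resp.\ hardness is at most $k$. By Lemma \ref{lem:core} the same is true of $\kappa*F'_{j,\kappa}$ for some subset of the required size, and by (H2) it is true of $\vp*F'_{j,\kappa}$. If that clause-set were $G$-weak, then Lemma \ref{lem:weak} would contradict (\ref{eq:A}) resp.\ Lemma \ref{lem:T}.

In the third case $\kappa*F'$ is satisfiable, and by (\ref{eq:key}) the literal $z$ of copy $j$ is forced for it. So $\rk_k$ sets $z$. This means that there are literals $x_1,\dots,x_q=z$, with $q\le N$, such that for
\[
\psi_i:=\kappa\cup\langle x_1\to1,\dots,x_{i-1}\to1,\ x_i\to0\rangle
\]
each $\psi_i*F'$ is unsatisfiable of hardness at most $k-1$. By Lemma \ref{lem:core} there is $F'_{j,\kappa}\sse F'$, with at most $N(N+1)^{k-1}\le(2N+1)^k$ clauses, for which all these $q$ statements remain true.

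Suppose that $K:=\vp*F'_{j,\kappa}$ is $Z_k$-weak. For every total satisfying assignment $\alpha$ of $Z_k$, the assignment $\vp\cup(\alpha\circ\sigma)$ satisfies $F'_{j,\kappa}$. It therefore extends no $\psi_i$, and so by induction on $i$ it makes all $x_i$ true. Hence each $x_i$ is either made true by $\vp$, or is a core literal of copy $j$ whose projection is forced for $Z_k$, that is, $\sigma(x_i)=z$.

Let $x_i$ be the first literal of the second kind; it exists since $x_q=z$. Let $\zeta$ set all core literals of copy $j$ with projection $z$ to false. Then $\vp\cup\zeta$ extends $\psi_i$, so $\zeta*K$ is unsatisfiable of hardness at most $k-1$. But $\zeta*K$ is $A_k$-weak, and Lemma \ref{lem:weak} contradicts (\ref{eq:A}).
\end{prf}

\subsection{Proof of the main theorem}

We now prove Theorem \ref{thm:main}. If $\C=\PC_0$, take $n$ unit clauses on different variables. They form a clause-set in every other class, and they have no $\PC_0$-representation, since $\rk_0$ sets no literal. So assume $\C\ne\PC_0$.

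\paragraph{Choice of $G$.} By (\ref{eq:incl}), $\C'\not\sse\C$ leaves only the following possibilities.
\begin{enumerate}
\item $\C\in\set{\UC_k,\WC_k}$ and $\C'\supseteq\PC_{k+1}$. Let $(\C_0,G):=(\WC_k,A_{k+1})$.
\item $\C=\PC_k$ with $k\ge1$, and $\C'\supseteq\UC_k$. Let $(\C_0,G):=(\PC_k,Z_k)$.
\item $\C\in\set{\PC_k,\UC_k}$ and $\C'=\WC_i$ with $2\le i\le k$. Let $(\C_0,G):=(\UC_k,T_{k+1})$.
\end{enumerate}
In each case every $\C$-representation is a $\C_0$-representation, and $\St_b(G)\in\C'$ for all $b$ by Theorem \ref{thm:upper}. If $k\ge1$, then all clauses of $G$ have length at least $2$.

\paragraph{Choice of the parameters.} If $m=0$ or $k=0$, let $t:=1$. Otherwise let $t$ be as in Theorem \ref{thm:many} for $M:=(4n+1)^k$. Since $G$ and $k$ are fixed, in both cases $t=O(1+m\log n)$. Let $b:=\lfloor n/(4t\,\ell(G))\rfloor$. It suffices to prove the lower bound
\begin{equation}\label{eq:goal}
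2^{\,n/(8t\ell(G))-5}.
\end{equation}
For $b\le1$ this number is less than $1$, and $n$ unit clauses will do. So let $b\ge2$.

Let $F$ consist of $t$ disjoint copies of $\St_b(G)$. Then $n(F)\le4tb\,\ell(G)\le n$. Obtain $F_{n,m}$ by adding positive unit clauses on $n-n(F)$ new variables. We have $F_{n,m}\in\C'$ and $\ell(F_{n,m})\le3n$, and $F_{n,m}$ is computable in polynomial time.

\paragraph{The lower bound.} Take a $\C$-representation of $F_{n,m}$ with at most $m$ auxiliary variables, and set the added variables to true. We obtain a $\C_0$-representation $F'$ of $F$, with no more clauses and no more auxiliary variables, and with $n(F')\le2n$.
\begin{itemize}
\item Let $m=0$. If $c(F')<2^b$, then by Theorem \ref{thm:one} some key $\kappa$ makes $\kappa*F'$ $G$-weak. This $\kappa$ is itself an isolation, contradicting Lemma \ref{lem:witness}.
\item Let $k=0$, so that $G=A_1$. For every key $\kappa$ we have $\bot\in\kappa*F'$. This empty clause stems from a clause without auxiliary variables, and it is not $A_1$-weak. So $c(F')\ge2^b$ by Theorem \ref{thm:one}.
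\item Let $m,k\ge1$. If $c(F')\le2^{b/2-4}$, then Theorem \ref{thm:many}, applied to the subsets given by Lemma \ref{lem:witness} for $N=2n$, contradicts that lemma.
\end{itemize}
In all cases $c(F')\ge2^{b/2-4}$, which is at least (\ref{eq:goal}). \hfill$\square$

\medskip

Corollary \ref{cor:weak} follows by taking the sequence $(F_{n,0})_n$; its other direction is trivial, as for $\C'\sse\C$ no translation is needed. It includes the special cases stated in \cite{GK} as Conjectures 6.15, 8.2 and 9.1--9.4. In particular, for all $k\ge0$,
\[
\WC_k\nrightarrow\PC_{k+1},\qquad\PC_k\nrightarrow\UC_k,\qquad\UC_k\nrightarrow\WC_2 .
\]

\section{Representing Horn clause-sets in $\PC_1$}

The separation of $\PC_1$ from $\UC_1$ in \cite{KS} uses Horn clause-sets, and our $\St_b(Z_1)$ is Horn after renaming. We show that no such examples survive quadratically many auxiliary variables, even under the absolute condition. (To our recollection, whether this holds is asked in \cite{KS}.) Auxiliary variables for binary clauses are also the basis of the translation of q-Horn clause-sets into $\UC_1$ in \cite{KS}.

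\begin{thm}\label{thm:horn}
Every (renamable) Horn clause-set $F$ with $n$ variables has a representation $F'\in\PC_1$ with $n(n-1)$ auxiliary variables and $\ell(F')=O((n+1)\,\ell(F)+n^3)$.
\end{thm}
\begin{prf}
We may assume that $F$ is Horn and $\bot\notin F$. Let $V:=\var(F)$. For $u\ne v$ in $V$ take a new variable $q_{uv}$, and read $q_{uu}$ as the constant true. Let $F'$ consist of $F$ and the following clauses.
\begin{enumerate}
\item[(i)] $\set{\ol{q_{uv}},\ol u,v}$, $\set{u,q_{uv}}$ and $\set{\ol v,q_{uv}}$ for $u\ne v$. They define $q_{uv}$ as $u\to v$.
\item[(ii)] $\set{\ol{q_{ua_1}},\dots,\ol{q_{ua_r}},q_{uv}}$ for $u\in V$ and $\set{\ol{a_1},\dots,\ol{a_r},v}\in F$.
\item[(iii)] $\set{\ol{q_{ua_1}},\dots,\ol{q_{ua_r}},\ol u}$ for $u\in V$ and $\set{\ol{a_1},\dots,\ol{a_r}}\in F$.
\item[(iv)] $\set{\ol{q_{ua}},\ol{q_{av}},q_{uv}}$ for pairwise different $u,a,v$.
\end{enumerate}
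Clauses (ii)--(iv) follow from $F$ and (i). So $F'$ represents $F$.

Let $\vp*F'$ have no clause of length at most $1$. By (P) it suffices to show that every unassigned variable takes both values among the satisfying assignments extending $\vp$. Let $V_1,V_0\sse V$ be the sets of variables which $\vp$ makes true resp.\ false.

Identify a set $R\sse V$ with the assignment making just its elements true. Call $R$ \emph{admissible} if $V_1\sse R\sse V\setminus V_0$, if $R$ satisfies $F$, and if $a\in R$ and $\vp(q_{av})=1$ imply $v\in R$. By (i), $\vp(q_{av})=0$ implies $a\in V_1$ and $v\in V_0$. Hence an admissible $R$, with the values of the $q_{av}$ defined by (i), extends $\vp$ and satisfies $F'$.

The set $V_1$ is admissible, because $F$ is Horn and unit-clause propagation has stopped. For $u\in V\setminus V_0$ the set $R_u:=\set u\cup\set{v:\vp(q_{uv})=1}$ is admissible too: the two inclusions follow from (i), it satisfies $F$ by (ii) and (iii), and the last condition follows from (iv).

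An unassigned $u\in V$ is false in $V_1$ and true in $R_u$. Now let $q_{uv}$ be unassigned. Then $u\notin V_0$ by (i), and $R_u$ makes $q_{uv}$ false. If $u\notin V_1$, then $V_1$ makes $q_{uv}$ true. If $u\in V_1$, then $v\notin V_0$ by (i), and $R_v$ makes $q_{uv}$ true.
\end{prf}

\section{Conclusion and open problems}\label{sec:open}

Without auxiliary variables, the relative succinctness of the classes $\PC_k,\UC_k,\WC_k$ is now determined: for each pair there is either an inclusion or a gap of $2^{\Theta(n)}$ (or, for the target $\PC_0$, no translation at all). We end with what is left.

\subsection{The strong form}

We have proved the strong form of the Main Conjecture only for a prescribed, polytime-computable bound $m=o(n/\log^2n)$ on the number of auxiliary variables. Our examples cannot give much more. For fixed $G$ they have ordered binary decision diagrams of bounded width (read the base variables of a copy first, then its chains clause by clause). So by \cite{AGMS} they have representations in $\PC_1$ of linear size.

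Moreover, our proof works under the relative condition, where all levels $k\ge1$ collapse once polynomially many auxiliary variables are allowed (see \cite[Subsection 9.4.3]{GK} and \cite{XOR}). A proof of the strong form must therefore use partial assignments to auxiliary variables in an essential way. The first open case is whether Theorem \ref{thm:horn} extends from Horn clause-sets to all of $\UC_1$; if it does, the strong form is false.

\subsection{Sharper bounds}

Our constant $\gamma$ decreases with $k$, since $\ell(G)$ is exponential in $k$. For $m=0$, can it be made independent of $k$, once $n$ is large? And how many auxiliary variables are needed, under the relative condition, to descend one level at polynomial cost? Theorem \ref{thm:main} shows that $o(n/\log^2n)$ are not enough, and we do not know whether a linear number always suffices.

\begin{thebibliography}{99}

\bibitem{AGMS} I.~Ab\'io, G.~Gange, V.~Mayer-Eichberger, P.~J. Stuckey. On CNF encodings of decision diagrams. In \emph{CPAIOR 2016}.

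\bibitem{BBC} M.~Babka, T.~Balyo, O.~\v{C}epek, \v{S}.~Gursk\'y, P.~Ku\v{c}era, V.~Vl\v{c}ek. Complexity issues related to propagation completeness. \emph{Artificial Intelligence} 203, 2013.

\bibitem{BKNW} C.~Bessiere, G.~Katsirelos, N.~Narodytska, T.~Walsh. Circuit complexity and decompositions of global constraints. In \emph{IJCAI 2009}. arXiv:0905.3757.

\bibitem{BK} O.~Beyersdorff, O.~Kullmann. Hardness measures and resolution lower bounds. arXiv:1310.7627.

\bibitem{BM} L.~Bordeaux, J.~Marques-Silva. Knowledge compilation with empowerment. In \emph{SOFSEM 2012}.

\bibitem{DM} A.~Darwiche, P.~Marquis. A knowledge compilation map. \emph{Journal of Artificial Intelligence Research} 17, 2002.

\bibitem{dV} A.~del Val. Tractable databases: How to make propositional unit resolution complete through compilation. In \emph{KR 1994}.

\bibitem{EKMS} G.~Emdin, A.~S. Kulikov, I.~Mihajlin, N.~Slezkin. CNF encodings of parity. In \emph{MFCS 2022}. arXiv:2203.01082.

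\bibitem{SLUR} M.~Gwynne, O.~Kullmann. Generalising unit-refutation completeness and SLUR via nested input resolution. \emph{Journal of Automated Reasoning} 52, 2014. arXiv:1204.6529.

\bibitem{GK} M.~Gwynne, O.~Kullmann. Trading inference effort versus size in CNF Knowledge Compilation. arXiv:1310.5746.

\bibitem{XOR} M.~Gwynne, O.~Kullmann. A framework for good SAT translations, with applications to CNF representations of XOR constraints. arXiv:1406.7398.

\bibitem{KS} P.~Ku\v{c}era, P.~Savick\'y. Bounds on the size of PC and URC formulas. \emph{Journal of Artificial Intelligence Research} 69:1395--1420, 2020. arXiv:2001.00819.

\bibitem{Ku99} O.~Kullmann. Investigating a general hierarchy of polynomially decidable classes of CNF's based on short tree-like resolution proofs. ECCC TR99-041, 1999.

\bibitem{Ku04} O.~Kullmann. Upper and lower bounds on the complexity of generalised resolution and generalised constraint satisfaction problems. \emph{Annals of Mathematics and Artificial Intelligence} 40, 2004.

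\bibitem{PPZ} R.~Paturi, P.~Pudl\'ak, F.~Zane. Satisfiability Coding Lemma. \emph{Chicago Journal of Theoretical Computer Science}, 1999.

\end{thebibliography}

\end{document}
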